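\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{constr}[defn]{Construction}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dZ}{\mathsf{d}_{\mathsf{Z}}}
\newcommand{\dH}{\mathsf{d}_{\mathsf{H}}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\eu}{\mathsf{eu}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Sharp thresholds for approximate Euclidean vector bundles}
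\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scoccola and Perea showed that an $O(d)$-valued \v{C}ech cochain which satisfies the cocycle condition up to $\epsilon$ in the Frobenius norm determines a vector bundle if $\epsilon\le 1/2$, and lies within $9\epsilon$ of an exact cocycle if $\epsilon\le\sqrt2/4$.
We extend the first range to $\epsilon\le 2\sqrt{2-\sqrt2}\approx1.53$ in every rank, and to the optimal range $\epsilon\le2$ in ranks at most three.
For the operator norm, we prove that the largest threshold valid in all ranks is exactly $\sqrt{2-\sqrt2}$.
We replace the factor $9$ by $1+O(\epsilon)$ and show that the constant $1$ cannot be lowered.
The known algorithms for low-dimensional characteristic classes are shown to be correct throughout these ranges.
In ranks at least four, the optimal Frobenius threshold lies between $1.53$ and $2$, and we do not determine it.
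\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and problem statement}

A Euclidean vector bundle of rank $d$ can be described by an open cover $\U=\{U_i\}$ and by maps $\Omega_{ij}:U_i\cap U_j\to O(d)$ with $\Omega_{ij}\Omega_{jk}=\Omega_{ik}$.
When these maps are estimated from data, for instance by aligning images or local tangent frames, the identity holds only up to an error.
Scoccola and Perea \cite{SP} call $\Omega$ an \emph{$\epsilon$-approximate cocycle} if $\|\Omega_{ij}\Omega_{jk}-\Omega_{ik}\|<\epsilon$ in the Frobenius norm.
For $\epsilon\le1/2$ they stably assign a true vector bundle to $\Omega$, and for $\epsilon\le\sqrt2/4$ they represent this bundle by an exact cocycle within $9\epsilon$ of $\Omega$ \cite[Theorem~A]{SP}.

We ask how large $\epsilon$ can be, and how close the exact cocycle can be taken.
The first question needs a formulation that does not depend on a particular construction.
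Fix $d$, $\epsilon$, and a matrix norm.
A \emph{realization} is a rule assigning to every $\epsilon$-approximate cocycle an isomorphism class of rank-$d$ vector bundles, which gives the usual bundle on exact cocycles and is compatible with pullbacks and refinements (Definition~\ref{def:realization}).
If no realization exists, then there is no natural way to interpret all $\epsilon$-approximate cocycles as vector bundles.

\subsection{Contributions}

Put $\eta=\sqrt{2-\sqrt2}=0.7653\ldots$, the length of the chord of an angle $\pi/4$.
We say that $\epsilon>0$ is \emph{admissible} in each of the following three cases:
\begin{itemize}
\item[(a)] the norm is the Frobenius norm, $d$ is arbitrary, and $\epsilon\le2\eta=1.5307\ldots$;
\item[(b)] the norm is the Frobenius norm, $d\le3$, and $\epsilon\le2$;
\item[(c)] the norm is the operator norm, $d$ is arbitrary, and $\epsilon\le\eta$.
\end{itemize}

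\paragraph{From approximate to exact cocycles.}
Below, $\dZ$ is the uniform distance between cochains and $\dH$ is the induced distance between cohomology classes.

\begin{thmx}\label{thmA}
Let $\epsilon$ be admissible and let $\Omega$ be an $\epsilon$-approximate cocycle on an open cover of a paracompact Hausdorff space.
\begin{enumerate}
\item The cocycle $\Omega$ is homotopic, through $\epsilon$-approximate cocycles on the same cover, to an exact cocycle $\Lambda$. One can take
\[
\dZ(\Omega,\Lambda)\le
\begin{cases}
-\log(1-\epsilon) & \text{for the Frobenius norm, if }\epsilon<1,\\
-\eta\log(1-\epsilon/\eta) & \text{for the operator norm, if }\epsilon<\eta.
\end{cases}
\]
\item Sending $\Omega$ to the bundle $E(\Omega)$ defined by $\Lambda$ is a realization, and it is the only one. It agrees with the construction of \cite{SP} whenever the latter is defined.
\item The bundle $E(\Omega)$ depends only on the cohomology class of $\Omega$. If $\Omega'$ is another $\epsilon$-approximate cocycle on the same cover, $\dH(\Omega,\Omega')<\delta$, and $\epsilon+\delta$ is admissible, then $E(\Omega)=E(\Omega')$.
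\end{enumerate}
\end{thmx}

Both distance bounds are $\epsilon+O(\epsilon^2)$.
On the range $\epsilon\le\sqrt2/4$ of \cite{SP}, the first one is less than $1.24\,\epsilon$.
Case (c) imposes no bound on the Frobenius error that is uniform in $d$, so it also covers many small errors spread over a fiber of large dimension.

\paragraph{Optimality.}
The thresholds in (b) and (c), and the leading term of the distance bound, cannot be improved by any construction.

\begin{thmx}\label{thmB}
\begin{enumerate}
\item For the Frobenius norm, there is no realization if $\epsilon>2$, for any $d\ge1$.
\item For the operator norm, if $\epsilon>\eta$, there is no realization for all sufficiently large $d$.
\item For either norm, any $d\ge2$, and any $C<1$, there are $\epsilon$-approximate cocycles, with $\epsilon$ arbitrarily small, at distance more than $C\epsilon$ from every exact cocycle.
\end{enumerate}
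\end{thmx}

We do not prove that the threshold in (a) is optimal for $d\ge4$; see Section~\ref{sec:future}.

\paragraph{Characteristic classes.}
The algorithms $\sw_1$, $\sw_2$, and $\eu$ of \cite{SP} are recalled in Section~\ref{sec:classes}.
By \cite[Theorem~C]{SP}, they compute the correct classes for $\epsilon<2/9$, $\epsilon<1/9$, and $\epsilon<1/9$, respectively.

\begin{thmx}\label{thmC}
In the setting of Theorem~\ref{thmA}, assume that the base is locally contractible and that the non-empty binary intersections of the cover are locally path connected and simply connected.
Then $\sw_1(\Omega)$ and $\sw_2(\Omega)$ are the first two Stiefel--Whitney classes of $E(\Omega)$.
If $\Omega$ takes values in $SO(2)$, then $\eu(\Omega)$ is its Euler class; for the Frobenius norm this holds for all $\epsilon\le2$.
\end{thmx}

\subsection{Related work}

\paragraph{Approximate bundles.}
The bound $1/2$ in \cite{SP} comes from Tinarrage's computation of the reach of the Grassmannian \cite{Tin}.
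Turow and Perea \cite{TP} build on these two papers to study circle bundles, and Bohlsen, Dodin, and Qin \cite{BDQ} apply the Euler class algorithm in physics.
Paluzo-Hidalgo and Ike \cite{PI} prove stability of the first Stiefel--Whitney class for learned atlases.
Related constructions for almost flat bundles appear in \cite{CD,Hun}.
We are not aware of an earlier improvement of the general bounds of \cite{SP}.

\paragraph{Averaging.}
Correcting an almost multiplicative map by repeated averaging is a classical idea.
It was used for groups by Grove, Karcher, and Ruh \cite{GKR} and by Kazhdan \cite{Kaz}, and for proper groupoids by Zung \cite{Zung} and Trentinaglia \cite{Tre}.
An approximate cocycle is an almost representation of the \v{C}ech groupoid of the cover, and our deformation is a continuous-time form of this averaging.

\paragraph{Lattice gauge theory.}
L\"uscher \cite{Lu82} and Phillips and Stone \cite{PS} construct principal bundles from lattice gauge fields with small holonomies.
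The flow we use is the Wilson flow \cite{NN,Lu10}, taken on a full simplex with weighted vertices.
The new ingredient is a maximum principle for this flow that holds up to the sharp threshold.

\subsection{Structure of the paper}

Section~\ref{sec:background} fixes definitions.
Section~\ref{sec:three} contains the matrix inequality behind the maximum principle, with its longest case deferred to Appendix~\ref{sec:technical}.
Theorems~\ref{thmA}, \ref{thmB}, and \ref{thmC} are proved in Sections~\ref{sec:flow}, \ref{sec:lower}, and \ref{sec:classes}.
Section~\ref{sec:future} states the remaining problem.

\section{Background}\label{sec:background}

\subsection{Approximate cocycles}

The symbol $\|\cdot\|$ denotes either the Frobenius norm $\|\cdot\|_F$ or the operator norm.
Both are invariant under multiplication by orthogonal matrices.
Hermitian products are linear in the second variable.
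Base spaces are paracompact and Hausdorff.
Covers are indexed families of open sets, with repetitions allowed.
Partitions of unity are locally finite, with closed supports contained in the corresponding open sets.

A \textbf{cochain} on $\U=\{U_i\}_{i\in I}$ is a family of continuous maps $\Omega_{ij}:U_i\cap U_j\to O(d)$ with $\Omega_{ji}=\Omega_{ij}^t$ and $\Omega_{ii}=1$.
Its \textbf{holonomies} are the products $H_{ijk}=\Omega_{ij}\Omega_{jk}\Omega_{ki}$.
It is an \textbf{$\epsilon$-approximate cocycle} if $\|H_{ijk}-1\|<\epsilon$ at every point of every triple intersection, and it is \textbf{exact} if all holonomies equal $1$.
For the Frobenius norm and $\epsilon\le2$ this is the definition of \cite{SP}, where $\Omega_{ii}=1$ follows from the other conditions.
The discrete cocycles of \cite{SP} are the constant cochains on the cover of a simplicial complex by open stars.

A $0$-cochain $\Theta=\{\Theta_i:U_i\to O(d)\}$ acts by $(\Theta\cdot\Omega)_{ij}=\Theta_i\Omega_{ij}\Theta_j^t$, and the orbits are the \textbf{cohomology classes}.
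We set
\[
\dZ(\Omega,\Omega')=\sup_{i,j,y}\|\Omega_{ij}(y)-\Omega'_{ij}(y)\|,
\qquad
\dH(\Omega,\Omega')=\inf_\Theta\dZ(\Theta\cdot\Omega,\Omega').
\]
A \textbf{homotopy} of $\epsilon$-approximate cocycles is an $\epsilon$-approximate cocycle on $\{U_i\times[0,1]\}$.

\subsection{Realizations}

Let $f:B'\to B$ be continuous, let $\{V_\alpha\}$ cover $B'$, and let $\nu$ be a map of index sets with $f(V_\alpha)\subseteq U_{\nu(\alpha)}$.
The pullback of $\Omega$ is the cochain $((f,\nu)^*\Omega)_{\alpha\beta}=\Omega_{\nu(\alpha)\nu(\beta)}\circ f$.

\begin{defn}\label{def:realization}
A \textbf{realization} assigns to every $\epsilon$-approximate $O(d)$-cocycle $\Omega$, on every cover of every base $B$, an isomorphism class $E(\Omega)$ of rank-$d$ vector bundles over $B$, such that:
\begin{enumerate}
\item[(R1)] if $\Omega$ is exact, then $E(\Omega)$ is the bundle with transition maps $\Omega$;
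\item[(R2)] $E((f,\nu)^*\Omega)=f^*E(\Omega)$ for all $(f,\nu)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:homotopy}
A realization takes the same value on homotopic $\epsilon$-approximate cocycles.
\end{lem}
\begin{proof}
The restrictions of a bundle over $B\times[0,1]$ to the two ends are isomorphic. Apply (R2) to the two inclusions.
\end{proof}

\section{Products of three orthogonal matrices}\label{sec:three}

The holonomy around one face of a tetrahedron is, up to conjugation, the product of the holonomies around the other three.
This section shows that if the product is at least as far from $1$ as each factor, then moving the factors toward $1$ moves the product toward $1$.
The rate of this motion is the quantity $R$ or $\cR$ defined next; see \eqref{eq:derivative}.

\subsection{The main inequality}

Let $A_0,A_1,A_2$ be unitary matrices and let $D=A_2A_1A_0$.
Let $v$ be a unit vector with $Dv=e^{\ii\theta}v$, where $0<\theta<\pi$.
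Put $v_0=v$, $v_1=A_0v_0$, $v_2=A_1v_1$, and
\[
z_e=x_e+\ii y_e=\langle v_e,A_ev_e\rangle,\qquad
\hat y=\frac13\sum_{e}y_e,\qquad
m=\frac13\sum_e(1-x_e),\qquad
R(v)=\hat y\sin\theta .
\]
Suppose that the $A_e$ are real and that $-1$ is not an eigenvalue of $D$.
Decompose $D$ into rotations of orthogonal planes, by angles $\theta_1\ge\theta_2\ge\dots>0$, and choose in the $k$th complexified plane a unit eigenvector $v^k$ with eigenvalue $e^{\ii\theta_k}$.
Put
\[
\cR=\sum_kR(v^k),\qquad Q=\sum_k(1-\cos\theta_k)=\tfrac14\|D-1\|_F^2.
\]
To the three cases of the introduction we attach a threshold $\epsilon_*$ and a rate $\rho$:
\[
\begin{array}{lll}
\text{(a)}&\epsilon_*=2\eta,&\rho(r)=\max\{1-r,\ (4\eta^2-r^2)/32\};\\
\text{(b)}&\epsilon_*=2,&\rho(r)=\frac12(1-r/2);\\
\text{(c)}&\epsilon_*=\eta,&\rho(r)=1-r/\eta.
\end{array}
\]
In each case $\rho$ is positive and decreasing on $[0,\epsilon_*)$.

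\begin{prop}\label{prop:three}
Let $A_0,A_1,A_2\in O(d)$ and $r=\|D-1\|$.
Assume that $0<r<\epsilon_*$ and that $\|A_e-1\|\le r$ for $e=0,1,2$.
Then $6\cR\ge\rho(r)r^2$ in cases {\rm(a)} and {\rm(b)}, and $3R(v^1)\ge\rho(r)r^2$ in case {\rm(c)}.
\end{prop}

Since $r<2$, none of $A_0,A_1,A_2,D$ has the eigenvalue $-1$, so they all lie in $SO(d)$.

\subsection{One eigenvector}

The estimates become polynomial after trisecting the angle. Define
\[
\gamma=\frac{\pi-\theta}3,\qquad s=2\cos\gamma-1,\qquad q=1-\cos\theta,\qquad
a=\frac{\sin\theta}{\sin\gamma}\Big(\cos\gamma-\frac12\Big),\qquad b=\sin\theta\cot\gamma .
\]
The triple angle formulas give
\begin{equation}\label{eq:poly}
q=\frac{s^2(s+3)}2,\qquad a=\frac{s^2(s+2)}2=\frac23q+\frac{s^3}6,\qquad b=\frac{s(s+1)(s+2)}2=s+q .
\end{equation}
All of these increase with $\theta$.
At $\theta=\pi/4$ we have $s=s_*:=\sqrt2-1$ and $q=q_*:=\eta^2/2$.

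\begin{lem}\label{lem:gram}
Let $\omega_e=(-e^{\ii\gamma})^ev_e$ and $w=\omega_0+\omega_1+\omega_2$.
Then $\langle\omega_e,\omega_{e+1}\rangle=-e^{\ii\gamma}z_e$, with indices modulo $3$, and
\begin{equation}\label{eq:gram}
\sum_e(x_e\cos\gamma-y_e\sin\gamma)=\frac32-\frac{|w|^2}2 .
\end{equation}
Consequently $R(v)=a-b\mu$, where $\mu=m-|w|^2/(6\cos\gamma)\le m$.
\end{lem}
\begin{proof}
The first claim is immediate for $e=0,1$.
For $e=2$, use $(-e^{\ii\gamma})^3A_2v_2=-e^{\ii(3\gamma+\theta)}v=\omega_0$.
Expanding $|w|^2$ gives \eqref{eq:gram}, and solving for $\hat y$ gives the last claim.
\end{proof}

\begin{lem}\label{lem:poly}
If $0<\theta\le\pi/4$, then $s(s+2)\le\sqrt{q/q_*}$ and $3(a-bq)\ge2q\big(1-\sqrt{q/q_*}\big)$.
\end{lem}
\begin{proof}
Let $p=s(s+2)$, so that $p\le1$, with equality at $s_*$.
The ratio $p^2/q=2(s+2)^2/(s+3)$ is increasing, hence lies between $8/3$ and $1/q_*$.
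By \eqref{eq:poly}, $a-bq=\frac14p^2(1-p)\ge\frac23q(1-p)$.
\end{proof}

\subsection{Proof of the main inequality}

Case (a) is proved in Appendix~\ref{sec:technical}.

\begin{proof}[Proof of Proposition~\ref{prop:three}, case {\rm(c)}]
Take $v=v^1$, so that $r^2=2q$ and $\theta<\pi/4$.
We have $1-x_e=\frac12|A_ev_e-v_e|^2\le q$, hence $m\le q$.
By Lemmas~\ref{lem:gram} and \ref{lem:poly}, $3R(v)\ge3(a-bq)\ge r^2(1-r/\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}, case {\rm(b)}]
Adding a trivial summand, we may assume $d=3$.
Write the rotation angle of $D$ as $2\theta$, so that $r^2=8\sin^2\theta$ and $\theta<\pi/4$.
Let $A_e$ be the rotation by $2\alpha_e$ about the unit vector $n_e$, where $0\le\alpha_e\le\theta$.
Let $\xi_0$ be the oriented unit axis of $D$, and put $\xi_{e+1}=A_e\xi_e$.
The skew part of $A_e$ is the cross product with $(\sin2\alpha_e)n_e$, so
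\[
3\cR=\sin2\theta\sum_e\sin2\alpha_e\,\langle n_e,\xi_e\rangle .
\]

Lift $A_e$ to the unit quaternion $\tilde A_e=\cos\alpha_e+n_e\sin\alpha_e\in SU(2)$.
The product $\tilde D=\tilde A_2\tilde A_1\tilde A_0$ is within angle $3\theta<\pi-\theta$ of $1$, so it is the lift $\cos\theta+\xi_0\sin\theta$ of $D$.
From now on, use the notation of this section for the matrices $\tilde A_e$ and the $e^{\ii\theta}$-eigenvector of $\tilde D$.
Then $x_e=\cos\alpha_e$ and $y_e=\sin\alpha_e\langle n_e,\xi_e\rangle$, so that $6\cR/r^2=\cot\theta\sum_ex_ey_e$.

Let $c=\cos\theta$.
We have $x_e\ge c$, $|y_e|\le\sin\theta$, and $\theta+\gamma<\pi/2$.
Therefore $(x_e-c)(c\cos\gamma+y_e\sin\gamma)\ge0$, that is,
\[
x_ey_e\sin\gamma\ge c\big(c\cos\gamma-(x_e\cos\gamma-y_e\sin\gamma)\big).
\]
Summing and using \eqref{eq:gram} gives $\sin\theta\sum_ex_ey_e\ge3c(a-bq)$.
Since $\sin^2\theta=q(1+c)$, Lemma~\ref{lem:poly} yields
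\[
\frac{6\cR}{r^2}\ge\frac{2c^2}{1+c}\Big(1-\sqrt{q/q_*}\Big)\ge\frac12\Big(1-\frac r2\Big).
\]
The last step uses $c\ge1/\sqrt2$, which gives $2c^2\ge1$ and $q/q_*\le2\sin^2\theta$.
\end{proof}

\begin{rmk}\label{rmk:limit}
The threshold $2\eta$ is the exact limit of Proposition~\ref{prop:three} when $d\ge4$.
Let $A_0,A_1,A_2\in O(4)$ be left multiplication by the quaternions $(1+\mathbf k)/\sqrt2$, $(1+\mathbf i)/\sqrt2$, $(1+\mathbf j)/\sqrt2$.
Then $D=A_1$, all four matrices are at Frobenius distance $2\eta$ from $1$, and $\cR=0$.
\end{rmk}

\section{Relationship to classical vector bundles}\label{sec:flow}

Throughout this section, $\epsilon$ is admissible and $\Omega$ is an $\epsilon$-approximate cocycle on $\U$.

\subsection{A flow on cochains}

For a square matrix $A$, write $X(A)=\frac12(A-A^t)$.

\begin{constr}\label{constr:flow}
Choose a partition of unity $\phi$ subordinate to $\U$.
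Let $y\in B$, and let $J$ be a finite set of indices of opens containing $y$, which includes every $l$ with $\phi_l(y)>0$.
Starting from $\Omega(y)$, solve
\begin{equation}\label{eq:flow}
\dot\Omega_{ij}=\sum_{l\in J}\phi_l(y)\,X(\Omega_{il}\Omega_{lj}\Omega_{ji})\,\Omega_{ij}\qquad(i,j\in J).
\end{equation}
The $l$th term is $\frac12\phi_l(y)(\Omega_{il}\Omega_{lj}-\Omega_{ij}\Omega_{jl}\Omega_{li}\Omega_{ij})$.
It is tangent to $O(d)$, it vanishes if $i=j$, and it is transposed when $i$ and $j$ are exchanged.
Thus \eqref{eq:flow} is a smooth vector field on the compact manifold of cochains indexed by $J$, and its solution exists for all $t\ge0$.
By uniqueness, enlarging $J$ does not change the solution.
We obtain matrices $\Omega_{ij}(y,t)$ for all $y\in U_i\cap U_j$.
\end{constr}

The flow fixes exact cocycles and commutes with the action of $0$-cochains.

\begin{lem}\label{lem:max}
For fixed $y$ and $J$, let $r(t)=\max_{i,j,k\in J}\|H_{ijk}(y,t)-1\|$.
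Then $r$ is non-increasing, and $\dot r\le-\rho(r)\,r$ for almost every $t$.
\end{lem}
\begin{proof}
The function $r$ is locally Lipschitz and $r(0)<\epsilon_*$.
It suffices to prove the differential inequality at each time $t>0$ at which $r$ is differentiable and $0<r(t)<\epsilon_*$.
Choose $i,j,k$ attaining the maximum at time $t$.
For the Frobenius norm, let $g=\|H_{ijk}-1\|_F^2$.
For the operator norm, let $g=|H_{ijk}v-v|^2$, where $v$ is a fixed unit eigenvector of $H_{ijk}(y,t)$ with eigenvalue $e^{\ii\theta_1}$.
Then $g\le r^2$, with equality at $t$, so these two functions have the same derivative at $t$.

This derivative is a convex combination, over $l$, of the derivatives of $g$ along the vector fields $X(\Omega_{il}\Omega_{lj}\Omega_{ji})\Omega_{ij}$.
Fix $l$ and act by the constant $0$-cochain $\Theta_n=\Omega_{ln}(y,t)$, replacing $v$ by $\Theta_iv$.
After this change, $\Omega_{ln}=1$ for all $n$, so the matrices
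\[
A_2=\Omega_{ij},\qquad A_1=\Omega_{jk},\qquad A_0=\Omega_{ki}
\]
are holonomies.
Hence $\|A_e-1\|\le r=\|D-1\|$, where $D=A_2A_1A_0=H_{ijk}$.
The $l$th vector field is now $\dot A_e=-X(A_e)A_e$, and so $\dot D=-DK$ with
\[
K=X(A_0)+A_0^tX(A_1)A_0+(A_1A_0)^tX(A_2)A_1A_0 .
\]
For a unit eigenvector $v$ with eigenvalue $e^{\ii\theta}$ we have $\langle v,Kv\rangle=\ii\sum_ey_e$, so
\begin{equation}\label{eq:derivative}
\Re\langle v,\dot Dv\rangle=3R(v).
\end{equation}
The same value is obtained for $\bar v$, while real vectors fixed by $D$ give $0$.
Since $g=2\tr(1-D)$ or $g=2-2\Re\langle v,Dv\rangle$, the derivative of $g$ is $-12\cR$ or $-6R(v^1)$, respectively.
By Proposition~\ref{prop:three}, it is at most $-2\rho(r)r^2$.
\end{proof}

\subsection{The associated bundle}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(1) Let $y_0\in U_i\cap U_j$.
There are a neighborhood $W$ of $y_0$, a finite set $J\ni i,j$ that can be used in Construction~\ref{constr:flow} at every $y\in W$, and $\epsilon'<\epsilon$ such that $r(0)\le\epsilon'$ on $W$.
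Solutions of \eqref{eq:flow} depend continuously on $(y,t)\in W\times[0,\infty)$.
Since $X(H)=X(H-1)$, Lemma~\ref{lem:max} gives
\[
\|\dot\Omega_{ij}\|\le r(t)\le\epsilon'e^{-\rho(\epsilon')t}\qquad\text{on }W.
\]
Thus $\Omega_{ij}(y,t)$ extends continuously to $t=\infty$.
By Lemma~\ref{lem:max}, applied with $J$ containing any given triple, $\Omega(\cdot,t)$ is $\epsilon$-approximate for all $t$ and the limit $\Lambda$ is exact.
Reparametrizing $[0,\infty]$ gives the homotopy.

Let $\lambda=1$ for the Frobenius norm and $\lambda=\eta$ for the operator norm, and suppose $\epsilon<\lambda$.
By case (a) or (c) of Lemma~\ref{lem:max}, $\dot r\le-r(1-r/\lambda)$.
So $F(r)=-\lambda\log(1-r/\lambda)$ satisfies $\frac d{dt}F(r)\le-r$, and
\[
\|\Omega_{ij}(y)-\Lambda_{ij}(y)\|\le\int_0^\infty r(t)\,dt\le F(\epsilon).
\]

(2) Let $E(\Omega)$ be the bundle of the cocycle $\Lambda$ just constructed.
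Given two partitions of unity, apply the construction on $B\times[0,1]$ with the partition that interpolates linearly between them.
This shows that $E(\Omega)$ does not depend on $\phi$.
Property (R1) is clear.

Restricting $\Omega$ to a subfamily of $\U$ that still covers $B$ does not change $E(\Omega)$, as one sees by choosing $\phi$ subordinate to the subfamily.
Using the partition $\phi\circ f$ shows that (R2) holds for the cover $\{f^{-1}U_i\}$.
For a general cover $\{V_\alpha\}$, pull $\Omega$ back to the disjoint union of the families $\{V_\alpha\}$ and $\{f^{-1}U_i\}$, and restrict to each of them.
This proves (R2).

By (1) and Lemma~\ref{lem:homotopy}, every realization sends $\Omega$ to the bundle of $\Lambda$, which proves uniqueness.
Finally, suppose that the norm is the Frobenius norm, $\epsilon\le1/2$, and $\U$ is countable.
The construction of \cite{SP}, applied to the homotopy in (1), gives a homotopy between the classifying map it assigns to $\Omega$ and a classifying map for $\Lambda$.

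(3) The first claim holds because the flow commutes with $0$-cochains.
We may therefore assume $\dZ(\Omega,\Omega')<\delta$.
Take two copies of $\U$.
Define a cochain on their union using $\Omega'_{ij}$ when both indices belong to the second copy, and $\Omega_{ij}$ otherwise.
A triangle with vertices in both copies has at most one edge on which $\Omega'$ is used, so this cochain is $(\epsilon+\delta)$-approximate.
It restricts to $\Omega$ and to $\Omega'$, and hence $E(\Omega)=E(\Omega')$.
\end{proof}

\section{Optimality}\label{sec:lower}

We construct an approximate cocycle over a point whose pullback to a sphere is homotopic to the cocycle of a non-trivial bundle.
No realization can exist in the presence of such an example.

\subsection{Spinor bundles}

Let $n\ge1$ be congruent to $0$, $1$, $2$, or $4$ modulo $8$.
Let $M^0\oplus M^1$ be an irreducible graded module over the real Clifford algebra of $\R^n$, and let $N=\dim M^0$.
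Choose inner products for which Clifford multiplication $c(x):M^0\to M^1$ is an isometry when $|x|=1$.
By Atiyah, Bott, and Shapiro \cite[Theorem~11.5]{ABS}, the rank-$N$ bundle $S$ over $S^n$ with clutching function $c$ generates the non-zero group $\widetilde{KO}(S^n)$.
In particular, $S\oplus\R^k$ is non-trivial for all $k\ge0$.
For $n=1$ we have $N=1$, and $S$ is the M\"obius band.

For $x=(x',h)\in S^n\subseteq\R^n\times\R$, put
\[
\Gamma_x=\begin{pmatrix}h&c(x')^t\\c(x')&-h\end{pmatrix},\qquad P_x=\frac{1+\Gamma_x}2 .
\]
Then $\Gamma_x\Gamma_y+\Gamma_y\Gamma_x=2\langle x,y\rangle$, so $P_x$ is an orthogonal projection and $P_x\Gamma_yP_x=\langle x,y\rangle P_x$.
The image of $P_x$ projects isomorphically to $M^0$ if $h>-1$ and to $M^1$ if $h<1$, and it is the graph of $c(x')$ if $h=0$.
We may thus identify the fiber $S_x$ with this image.
For $x\ne-y$, the map
\[
T_{xy}=\sqrt{\frac2{1+\langle x,y\rangle}}\;P_x|_{S_y}:S_y\to S_x
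\]
is an isometry with inverse $T_{yx}$.

\begin{lem}\label{lem:spinor}
For every $\epsilon>\eta$ there is $\delta>0$, independent of $n$, such that the following holds.
If the pairwise inner products of $x,y,z\in S^n$ are at least $-\delta$, then $T_{xy}T_{yz}T_{zx}$ is at distance less than $\epsilon$ from $1$ in the operator norm.
\end{lem}
\begin{proof}
Let $\alpha_1,\alpha_2,\alpha_3$ be the inner products and let $H=T_{xy}T_{yz}T_{zx}$.
The symmetric part of $P_xP_yP_zP_x$ is $\frac14(1+\alpha_1+\alpha_2+\alpha_3)P_x$.
So the symmetric part of $H$ is the scalar
\[
\chi=\frac{1+\alpha_1+\alpha_2+\alpha_3}{\sqrt{2(1+\alpha_1)(1+\alpha_2)(1+\alpha_3)}},
\]
and $\|H-1\|^2=2-2\chi$.
On $[0,1]^3$, expanding shows that $(1+\sum\alpha_i)^2\ge\prod(1+\alpha_i)$.
Hence $\chi\ge1/\sqrt2$ there, that is, $\|H-1\|\le\eta$.
The claim follows from uniform continuity of $\chi$ on $[-1/2,1]^3$.
\end{proof}

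\subsection{Non-existence of realizations}

\begin{constr}\label{constr:sphere}
Let $p_0,\dots,p_{n+1}\in S^n$ be the vertices of a regular simplex, so that $\langle p_i,p_j\rangle=-1/(n+1)$ for $i\ne j$.
The hemispheres $U_i=\{y:\langle y,p_i\rangle>0\}$ cover $S^n$.
For $y\in U_i$ and $t\in[0,1]$, let $p_i'=p_i'(y,t)$ be the normalization of $(1-t)p_i+ty$.
That vector has length at least $1-t$, so $\langle p_i',p_j'\rangle\ge-1/(n+1)$ for $y\in U_i\cap U_j$.
Fix isometries $g_i:\R^N\to S_{p_i}$ and define
\[
\Omega_{ij}(y,t)=g_i^{-1}\,T_{p_ip_i'}\,T_{p_i'p_j'}\,T_{p_j'p_j}\,g_j\in O(N).
\]
\end{constr}

The holonomies of this cochain are conjugate to $T_{p_i'p_j'}T_{p_j'p_k'}T_{p_k'p_i'}$.
At $t=1$ it is the exact cocycle of $S$ for the trivializations $T_{yp_i}g_i$.
At $t=0$ it is the pullback of the cochain $\Omega^0_{ij}=g_i^{-1}T_{p_ip_j}g_j$ on the cover of a point by $n+2$ copies of itself.

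\begin{proof}[Proof of Theorem~\ref{thmB}]
Add a trivial summand of rank $d-N\ge0$ to the cochains $\Omega$ and $\Omega^0$, and suppose that both are $\epsilon$-approximate.
A realization would send $\Omega(\cdot,0)$ to a trivial bundle, by (R2), and $\Omega(\cdot,1)$ to $S\oplus\R^{d-N}$, by (R1).
This contradicts Lemma~\ref{lem:homotopy}.

For (1), take $n=1$.
All holonomies lie in $O(1)$, so they are within Frobenius distance $2$ of the identity, and both cochains are $\epsilon$-approximate for every $\epsilon>2$.
For (2), take $n$ to be a multiple of $8$ with $1/(n+1)\le\delta$, and apply Lemma~\ref{lem:spinor}.

For (3), let $Z_\theta\in O(d)$ rotate a fixed plane by $\theta$.
Cover a point by $n$ copies of itself, and set $\Omega_{ij}=Z_\theta$ for $1\le i<j\le n$.
Every holonomy is $1$ or $Z_{\pm\theta}$.
The product $\Omega_{12}\Omega_{23}\cdots\Omega_{n1}$ equals $Z_{(n-2)\theta}$, while the corresponding product for an exact cocycle $\Lambda$ equals $1$.
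Therefore
\[
n\,\dZ(\Omega,\Lambda)\ge\|Z_{(n-2)\theta}-1\|.
\]
As $\theta\to0$, the ratio of the right-hand side to $\|Z_\theta-1\|$ tends to $n-2$.
Choose $n$ with $(n-2)/n>C$, then $\theta$ small, and then $\epsilon$ slightly larger than $\|Z_\theta-1\|$.
\end{proof}

\section{Effective computation of characteristic classes}\label{sec:classes}

The class $\sw_1(\Omega)$ is represented by the cochain $\det\Omega_{ij}$.
The other two algorithms use the coverings $\mathrm{Pin}^+(d)\to O(d)$ and $\R\to SO(2)$, respectively.
One chooses continuous lifts $\tilde\Omega_{ij}$ with $\tilde\Omega_{ji}=\tilde\Omega_{ij}^{-1}$ and $\tilde\Omega_{ii}=1$, and rounds $\tilde H_{ijk}=\tilde\Omega_{ij}\tilde\Omega_{jk}\tilde\Omega_{ki}$ to the nearest element of the kernel in the geodesic distance.
For exact cocycles no rounding is needed, and it is classical that the resulting cocycles represent $w_1$, $w_2$, and the Euler class; see \cite[Section~6]{SP}.

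\begin{proof}[Proof of Theorem~\ref{thmC}]
Consider the homotopy from $\Omega$ to $\Lambda$ given by Theorem~\ref{thmA}.
Determinants are constant along it, so $\sw_1(\Omega)=\sw_1(\Lambda)$, and it stays in $SO(2)$ if it starts there.

Lift the homotopy to the covering group, starting from $\tilde\Omega$.
Since $\epsilon\le2$, no holonomy $H$ along the homotopy has the eigenvalue $-1$.
Its principal logarithm $L$ therefore depends continuously on $H$, and it defines the unique shortest geodesic from $1$ to $H$.
It follows that the unique element of the kernel nearest to $\tilde H$ is $\tilde H\exp(-L)$, with the exponential taken in the covering group.
This element varies continuously in a discrete group, so it is constant along the homotopy.
Thus the rounded cochain of $\Omega$ equals the obstruction cocycle of $\Lambda$.
\end{proof}

\section{Future work}\label{sec:future}

\paragraph{The Frobenius threshold in higher rank.}
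Let $\epsilon_d$ be the supremum of those $\epsilon$ for which a realization exists in rank $d$, for the Frobenius norm.
We have shown that $\epsilon_d=2$ for $d\le3$, and that $2\eta\le\epsilon_d\le2$ for all $d$.
We conjecture that $\epsilon_d=2$ for all $d$.
By Remark~\ref{rmk:limit}, the inequality on a single tetrahedron on which our proof rests cannot give this.
The first open case includes $SU(2)$-valued cochains, acting on $\R^4$, whose holonomies have angles less than $\pi/3$.
Our argument reaches the angle $\pi/4$.

\appendix
\section{Technical details}\label{sec:technical}

This appendix proves case (a) of Proposition~\ref{prop:three}.
Its hypotheses are in force throughout, so $r^2=4Q$ and $Q<Q_*:=2q_*=2-\sqrt2$.
A subscript $k$ on $s,q,a,b,m,\mu$ refers to the eigenvector $v^k$.
If $D$ rotates only one plane, we put $s_2=q_2=b_2=0$.

\subsection{Distribution of the error among planes}

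For each $e$, the symmetric part of $1-A_e$ is positive semidefinite, with trace at most $2Q$.
The vectors $v_e^k$ and their conjugates are orthonormal.
Taking the trace on their span and averaging over $e$ gives
\begin{equation}\label{eq:budget}
m_k\ge0,\qquad\sum_km_k\le Q .
\end{equation}
The next three lemmas show that the effective share $\mu_1$ of the first plane cannot be much more than half of $Q$.
In them, $v=v^1$, and the subscript $e$ on $x,y,z$ refers to the three factors, as in Section~\ref{sec:three}.

\begin{lem}\label{lem:pair}
For each $e$, we have $x_e+|z_e|\ge2-Q$.
\end{lem}
\begin{proof}
The vectors $\sqrt2\Re v_e$ and $\sqrt2\Im v_e$ are an orthonormal basis of a real plane.
Write $A_e$ in block form with respect to this plane and its complement, with diagonal blocks $Z$ and $Z'$ and lower left block $C$.
Orthogonality gives $1-Z^tZ=C^tC$ and $1-Z'Z'^t=CC^t$.
So $Z$ and $Z'$ have the same singular values other than $1$.
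If $\sigma_1,\sigma_2$ are the singular values of $Z$, it follows that $\tr(1-Z')\ge2-\sigma_1-\sigma_2$.

Since $Q<1$, all rotation angles of $A_e$ are acute.
Hence $Z+Z^t$ is positive definite, and $\det Z>0$.
Consequently
\[
(\sigma_1+\sigma_2)^2=\|Z\|_F^2+2\det Z=(Z_{11}+Z_{22})^2+(Z_{12}-Z_{21})^2=4|z_e|^2 .
\]
As $\tr Z=2x_e$, we obtain $2Q\ge\tr(1-A_e)\ge4-2x_e-2|z_e|$.
\end{proof}

For a triple of real numbers, let $\Var$ denote the sum of the squared deviations from its mean.

\begin{lem}\label{lem:var}
We have $\Var(y_0,y_1,y_2)\le\sqrt2\,|w|^2/\cos\gamma$.
\end{lem}
\begin{proof}
Write $\langle\omega_e,\omega_{e+1}\rangle=f_e+\ii g_e$.
Then $\langle\omega_e,w\rangle=(1+f_e+f_{e-1})+\ii(g_e-g_{e-1})$.
The squares of the three real parts sum to at least $\Var f$, and the squares of the imaginary parts sum to $3\Var g$.
Since $|\langle\omega_e,w\rangle|\le|w|$, we get $\Var f+3\Var g\le3|w|^2$.
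By Lemma~\ref{lem:gram}, $y_e=f_e\sin\gamma-g_e\cos\gamma$, so the Cauchy--Schwarz inequality gives
\[
\Var y\le\Big(\sin^2\gamma+\frac{\cos^2\gamma}3\Big)(\Var f+3\Var g)\le(3-2\cos^2\gamma)|w|^2 .
\]
Finally, $x(3-2x^2)\le\sqrt2$ for all $x\ge0$.
\end{proof}

\begin{lem}\label{lem:half}
Assume $s_1\ge3/8$.
Let $\beta=s_1/(s_1+1)$, $\Delta=\beta-Q/2$, and $\kappa=\mu_1-Q/2$.
Then $\kappa\le\frac35\Delta^2$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:pair} gives $x_e+|z_e|\ge\sqrt2$, and therefore
\[
2(1-x_e)\le Q+|z_e|-x_e=Q+\frac{y_e^2}{|z_e|+x_e}\le Q+\frac{y_e^2}{\sqrt2}.
\]
Averaging over $e$ and using Lemma~\ref{lem:var},
\[
m_1\le\frac Q2+\frac{3\hat y^2+\Var y}{6\sqrt2}\le\frac Q2+\frac{\hat y^2}{2\sqrt2}+\frac{|w|^2}{6\cos\gamma}.
\]
By Lemma~\ref{lem:gram} and $a_1/b_1=\beta$, we have $\hat y=(\beta-\mu_1)\cot\gamma$.
With $u=s_1+1=2\cos\gamma$, this gives
\begin{equation}\label{eq:kappa}
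\kappa\le c\,(\Delta-\kappa)^2,\qquad c=\frac{u^2}{2\sqrt2\,(4-u^2)}.
\end{equation}
Since $q_1<Q_*$, \eqref{eq:poly} gives $u<1.58$, and so $c<3/5$.

The claim now follows if $\kappa\le0$ or $0<\kappa\le\Delta$.
Otherwise, $\kappa>0$ and
\[
0<\kappa-\Delta=\mu_1-\beta\le Q_*-\tfrac3{11}<\tfrac13 .
\]
Then \eqref{eq:kappa} gives $\kappa\le(\kappa-\Delta)/5$, so $\Delta<0$ and $\kappa-\Delta\le\frac54|\Delta|$.
Moreover $1-1/u=\beta<Q/2<1-1/\sqrt2$, so $u<\sqrt2$ and $c<1/(2\sqrt2)$.
Using \eqref{eq:kappa} again, $\kappa\le\frac{25}{32\sqrt2}\Delta^2\le\frac35\Delta^2$.
\end{proof}

\subsection{The inequality for the Frobenius norm}

\begin{proof}[Proof of Proposition~\ref{prop:three}, case {\rm(a)}]
Let $\tau=Q_*-Q=(4\eta^2-r^2)/4$.
Since $6\cR/r^2=3\cR/(2Q)$, we must show that $3\cR/(2Q)$ is at least $1-r$ and at least $\tau/8$.
By Lemma~\ref{lem:gram}, \eqref{eq:poly}, and \eqref{eq:budget},
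\begin{equation}\label{eq:crude}
\cR\ge\sum_k(a_k-b_km_k)\ge\Big(\frac23-b_1\Big)Q .
\end{equation}
If $r\le1$, then $q_1\le Q\le1/4<q_*$, and Lemma~\ref{lem:poly} gives
\[
b_1=\tfrac12(s_1+1)\,s_1(s_1+2)\le\frac{\sqrt2}2\sqrt{Q/q_*}=\frac r{2\eta}\le\frac{2r}3.
\]
So $3\cR/(2Q)\ge1-r$ in this range.
For $r>1$, that bound follows from the second one, which we now prove.

If $s_1\le3/8$, then $b_1<0.613$, and \eqref{eq:crude} gives $3\cR/(2Q)>0.08>\tau/8$.
Assume from now on that $s_1\ge3/8$.
By \eqref{eq:budget}, $\sum_{k\ge2}m_k\le Q-\mu_1$.
With $\kappa$ and $\Delta$ as in Lemma~\ref{lem:half}, we obtain
\begin{align*}
\cR&\ge\sum_ka_k-b_1\mu_1-b_2(Q-\mu_1)\\
&\ge\frac23Q+\frac{s_1^3+s_2^3}6-\frac Q2(b_1+b_2)-(b_1-b_2)\kappa .
\end{align*}
Divide by $Q$, and use $Q\le Q_*$ and Lemma~\ref{lem:half}:
\begin{equation}\label{eq:G}
\frac\cR Q\ge-G(s_1)-G(s_2)-\frac35\,\frac{b_1}Q\,\Delta^2,
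\qquad G(s)=\frac b2-\frac{s^3}{6Q_*}-\frac13 .
\end{equation}
Comparing coefficients, with $b$ and $q$ given by \eqref{eq:poly}, verifies the identity
\[
G(s)=\frac{3+\sqrt2}6\,(q-q_*)-(s-s_*)^2\,\frac{2(1+\sqrt2)s+4+3\sqrt2}{12}.
\]
Since $q_1+q_2-2q_*\le-\tau$, it follows that
\begin{equation}\label{eq:gain}
-G(s_1)-G(s_2)\ge0.73\,\tau+\tfrac23(s_1-s_*)^2 .
\end{equation}

It remains to bound the last term of \eqref{eq:G}.
From $s_1\ge3/8$ we get
\[
\frac{b_1}Q\le\frac{b_1}{q_1}=1+\frac2{s_1(s_1+3)}<2.6,
\qquad
\tau\le Q_*-\frac{243}{1024}<0.35 .
\]
We also have
\[
\Delta=\frac{s_1-s_*}{\sqrt2\,(s_1+1)}+\frac\tau2 .
\]
The inequality $(x+x')^2\le\frac32x^2+3x'^2$ then gives $\Delta^2\le0.4(s_1-s_*)^2+0.75\,\tau^2$.
Hence
\[
\frac35\,\frac{b_1}Q\,\Delta^2\le0.63\,(s_1-s_*)^2+0.41\,\tau .
\]
Together with \eqref{eq:G} and \eqref{eq:gain}, this yields $\cR/Q\ge0.32\,\tau$, and in particular $3\cR/(2Q)\ge\tau/8$.
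\end{proof}

\end{document}
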